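\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{cauchy}{Cauchy's Interlacing Theorem}
\newtheorem*{submean}{Sub-mean Value Inequality}

\DeclareMathOperator{\supp}{supp}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\e{\mathrm{e}}
\newcommand\di{\mathrm{d}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\eps{\varepsilon}
\newcommand\vphi{\varphi}
\newcommand\La{\Lambda}
\newcommand\Th{\Theta}
\newcommand{\bom}{{\boldsymbol{\omega}}}

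\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\scal}[1]{\left\langle #1 \right\rangle}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\pa}[1]{\left( #1 \right)}
\newcommand{\qtx}[1]{\quad\text{#1}\quad}

\begin{document}

\title[A single scale proof of eigensystem localization]{A single scale proof of eigensystem localization for the Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Elgart and Klein on finite volume eigensystems of the Anderson model at high disorder: with high probability the eigenvalues in a box are well spaced, and the eigenfunctions can be labeled by the sites so that each one decays exponentially away from its label. The proof takes place in one box. It needs no multiscale analysis, no Wegner or Minami estimate, and no marriage theorem. Level spacing comes from interlacing, the labeling from a determinant, and the decay from averaging a fractional power of the Green's function over a disc. The argument covers single site distributions of any H\"older order $\alpha\in(0,1]$, where the original theorem requires $\alpha>\frac12$.
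\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

An electron in a disordered crystal is described, following Anderson \cite{And}, by the operator $H_{\eps,\bom}=-\eps\Delta+V_\bom$ on $\ell^2(\Z^d)$, where the values of the potential $V_\bom$ are independent random variables. For small $\eps$ its eigenfunctions are exponentially localized. The classical proofs of this fact go through the multiscale analysis \cite{FS,FMSS,DK} or the fractional moment method \cite{AM,A,ASFH,AW}.

Elgart and Klein \cite[Theorem~1.6]{EK} proved a finite volume form of localization that describes all the eigenvalues and eigenfunctions in a box $\La_L$ at once. Informally, if $\eps$ is small and $L$ is large, then outside an event of probability $\e^{-L^\xi}$ the eigenpairs can be listed as $\set{(\vphi_x,\lambda_x)}_{x\in\La_L}$ in such a way that
\[
\abs{\lambda_x-\lambda_y}\ge \e^{-L^\beta}\ \text{ if } x\ne y,
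\qquad
\abs{\vphi_x(y)}\le \e^{-m\norm{y-x}}\ \text{ if } \norm{y-x}\ge L^\tau .
\]
They deduced from it pure point spectrum and dynamical localization in infinite volume \cite[Theorem~1.7 and Corollary~1.8]{EK}.

Their proof is an induction over scales. At each scale it labels the eigenpairs by means of Hall's Marriage Theorem, and obtains level spacing from Minami's estimate \cite{M,CGK} through a lemma of Klein and Molchanov \cite{KlM}. That lemma calls for a single site distribution of H\"older order $\alpha>\frac12$. Klein and Tsang \cite{KlT} made the required disorder independent of $\xi$ by chaining four multiscale analyses. The method was extended to energy intervals in \cite{EK2}, and to all $\alpha\in(0,1]$ in \cite{EK3}, where level spacing and the labeling by sites are no longer part of the conclusion.

In this paper we derive the theorem from four observations about a fixed set of $n$ sites, each with a proof of a few lines.
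\begin{enumerate}[(i)]
\item Two eigenvalues can be within $\eta$ of each other only if the potential at some site falls into one of $n-1$ intervals of length $n\eta$ determined by the potential at the other sites.
\item Every orthonormal basis can be labeled by the sites so that $\abs{\vphi_x(x)}\ge\frac1n$.
\item If the eigenvalues are $\eta$ apart, then $\abs{\vphi(x)\vphi(y)}^s$ is at most $\eta^{s-2}$ times the integral of $\abs{G(z;x,y)}^s$ over a nonrandom disc of complex energies. Here $\vphi$ is any normalized eigenfunction and $G$ is the Green's function.
\item For small $s$ and $\eps$ the expectation of $\abs{G(z;x,y)}^s$ decays exponentially in $\norm{x-y}$.
\end{enumerate}
Combining them costs only powers of $n$ and of $\eta^{-1}=\e^{L^\beta}$. Since $\beta<\tau$, this loss is negligible at distances larger than $L^\tau$.

Statement (iv) is the well known bound of Aizenman and Molchanov \cite{AM}; we include its proof, in the form presented by Schenker \cite{Sch}. The simplification lies in (i)--(iii), which replace everything else. The first step in (i) is borrowed from the work of Nguyen, Tao, and Vu \cite{NTV} on Wigner matrices. Further credits accompany the individual lemmas.

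Section~\ref{secmain} contains the definitions and the main result, Theorem~\ref{thmmain}; the statement of Elgart and Klein is contained in Corollary~\ref{corEK}. We prove (i) in Section~\ref{secgap} and (ii)--(iv) in Section~\ref{secprep}, and put them together in Section~\ref{secproof}. Section~\ref{secconn} compares the argument with earlier ones. The only results we quote, two textbook theorems, are stated in Appendix~\ref{appfacts}.

\section{Main results}\label{secmain}

\begin{definition}\label{defAnd}
By an Anderson model we mean the operator
\begin{equation}
(H_{\eps,\bom}\vphi)(x)=-\eps\sum_{\substack{y\in\Z^d\\ \abs{y-x}=1}}\vphi(y)+\omega_x\vphi(x),\qquad \vphi\in\ell^2(\Z^d),
\end{equation}
where $\eps>0$ and $\bom=\set{\omega_x}_{x\in\Z^d}$ are independent real random variables with the same law $\mu$. We require that, for some $R>0$, $K\ge1$, and $\alpha\in(0,1]$,
\begin{equation}\label{Holder}
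\supp\mu\subset[-R,R]\qtx{and} S_\mu(t):=\sup_{a\in\R}\mu([a,a+t])\le Kt^\alpha\ \text{ for } t\ge0 .
\end{equation}
\end{definition}

In \cite{EK} the bound on $S_\mu(t)$ is assumed for $t\in[0,1]$, with $\alpha>\frac12$. As $S_\mu\le1$, it extends to all $t\ge 0$ once $K$ is replaced by $\max\set{K,1}$.

Our notation is as follows.
\begin{itemize}
\item $\abs{x}$ and $\norm{x}$ are the Euclidean and the maximum norm of $x\in\R^d$.
\item A box of side $L\ge1$ is a set $\La_L=\La_L(a)=\set{y\in\Z^d;\ \norm{y-a}\le\frac L2}$ with $a\in\R^d$. It has at most $(L+1)^d$ sites.
\item $\Th$ always stands for a nonempty finite subset of $\Z^d$, and $H_\Th$ for the real symmetric matrix $\pa{\scal{\delta_x,H_{\eps,\bom}\delta_y}}_{x,y\in\Th}$, acting on $\ell^2(\Th)$. Its Green's function,
\[
G_\Th(z;x,y)=\scal{\delta_x,(H_\Th-z)^{-1}\delta_y},\qquad z\in\C\setminus\sigma(H_\Th),
\]
is symmetric in $x$ and $y$. Area measure on $\C$ is written $\di^2z$.
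\item $(\vphi,\lambda)$ is an eigenpair for $H_\Th$ if $H_\Th\vphi=\lambda\vphi$ and $\norm{\vphi}=1$. An eigensystem is a family of eigenpairs whose vectors form an orthonormal basis of $\ell^2(\Th)$.
\item Given $\eta>0$, the set $\Th$ is $\eta$-spaced if the eigenvalues $E_1\le\dots\le E_{\abs\Th}$ of $H_\Th$, repeated according to multiplicity, satisfy $E_{j+1}-E_j\ge\eta$ for $1\le j<\abs\Th$. In particular, they are then simple.
\end{itemize}

Throughout, $\xi,\beta,\tau$ are arbitrary fixed exponents with
\begin{equation}\label{exponents}
0<\xi<\beta<\tau<1 .
\end{equation}
The next definition combines \cite[Definitions~1.3--1.5]{EK}.

\begin{definition}\label{defloc}
For $m>0$, a box $\La_L$ is $m$-localizing if it is $\e^{-L^\beta}$-spaced and $H_{\La_L}$ has an eigensystem $\set{(\vphi_x,\lambda_x)}_{x\in\La_L}$ with
\begin{equation}\label{decay}
\abs{\vphi_x(y)}\le\e^{-m\norm{y-x}}\qtx{whenever} x,y\in\La_L\ \text{ and }\ \norm{y-x}\ge\lfloor L^\tau\rfloor .
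\end{equation}
\end{definition}

We will use the following constants, which depend only on $d,\alpha,K,R$:
\begin{equation}\label{constants}
s=\tfrac\alpha2,\qquad B=1+2K,\qquad A=(2dB)^{1/s},\qquad C=K+B(R+2)^2 .
\end{equation}

\begin{theorem}\label{thmmain}
Consider an Anderson model. There is a scale $\cL\ge1$, independent of $\eps$, such that for all $0<\eps<\frac1{\e A}$ and $L\ge\cL$ we have
\begin{equation}\label{concl}
\inf_{a\in\R^d}\P\set{\La_L(a)\text{ is $M_\eps$-localizing}}\ge1-\e^{-L^\xi},\qtx{where} M_\eps=\log\tfrac1{\e A\eps}.
\end{equation}
\end{theorem}

\begin{corollary}\label{corEK}
Let $L_0$ be sufficiently large, let $0<\eps\le\eps_0=\frac1{4d}\e^{-L_0^\beta}$, and put $m_{\eps,L_0}=\log\big(1+\frac{1}{2d\eps}\e^{-L_0^\beta}\big)$. Then
\begin{equation}\label{conclEK}
\inf_{a\in\R^d}\P\set{\La_L(a)\text{ is $m_{\eps,L_0}$-localizing}}\ge1-\e^{-L^\xi}\qtx{for all} L\ge L_0 .
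\end{equation}
\end{corollary}

The main theorem of Elgart and Klein \cite[Theorem~1.6]{EK} is \eqref{conclEK} with the smaller rate $\frac14m_{\eps,L_0}$, for $L\ge L_0^\gamma$ with $\gamma>1$, for $\alpha>\frac12$, and for exponents obeying conditions that imply \eqref{exponents}. It is therefore a special case of Corollary~\ref{corEK}. Since the range of $\eps$ in Theorem~\ref{thmmain} does not involve $\xi$, we also recover the high disorder theorem of Klein and Tsang \cite[Theorem~1.7]{KlT}.

Both results are proved in Section~\ref{secproof}.

\section{Probability estimate for small gaps}\label{secgap}

\begin{lemma}\label{lemgap}
Let $n=\abs\Th$. For all $\eps>0$ and $\eta>0$ we have
\begin{equation}\label{gapest}
\P\set{\Th\text{ is not $\eta$-spaced}}\le n^2S_\mu(n\eta)\le Kn^3\eta^\alpha .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $n\ge2$. Let $E_1\le\dots\le E_n$ be the eigenvalues of $H_\Th$, and for $x\in\Th$ let $\nu_{x,1}\le\dots\le\nu_{x,n-1}$ be those of $H_{\Th\setminus\set x}$. The latter do not depend on $\omega_x$. Let $\cB_{x,j}$ be the event that $H_\Th$ has an eigenpair $(\vphi,\lambda)$ with
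\begin{equation}\label{Bxj}
\abs{\vphi(x)}^2\ge\tfrac1n\qtx{and}\lambda\in[\nu_{x,j}-\eta,\nu_{x,j}].
\end{equation}
(By compactness of the unit sphere this is a closed condition on $\set{\omega_y}_{y\in\Th}$, as is the one in Definition~\ref{defloc}, so both are measurable.)

Suppose $E_{j+1}-E_j<\eta$. Take an eigenpair $(\vphi,E_j)$ and a site $x$ with $\abs{\vphi(x)}^2\ge\frac1n$. Interlacing \eqref{interlace} gives $E_j\le\nu_{x,j}\le E_{j+1}$, so $\cB_{x,j}$ occurs. As there are $n(n-1)$ pairs $(x,j)$, it suffices to prove $\P(\cB_{x,j})\le S_\mu(n\eta)$.

Fix $\omega_y$ for all $y\ne x$. Suppose $\cB_{x,j}$ occurs both for $\omega_x=t$ and for $\omega_x=t'$. Let $H,H'$ be the two matrices, and let $(\vphi,\lambda)$, $(\vphi',\lambda')$ be their eigenpairs from \eqref{Bxj}. Then
\begin{equation}
(t-t')\,\overline{\vphi'(x)}\,\vphi(x)=\scal{\vphi',(H-H')\vphi}=(\lambda-\lambda')\scal{\vphi',\vphi}.
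\end{equation}
Since $\lambda$ and $\lambda'$ lie in the same interval of length $\eta$, we get $\abs{t-t'}\le n\eta$. Hence the values of $\omega_x$ for which $\cB_{x,j}$ occurs fit in a closed interval of length $n\eta$, and $\P(\cB_{x,j})\le S_\mu(n\eta)$ by independence.
\end{proof}

\begin{remark}
Reducing a small gap to the closeness of an eigenvalue to the spectrum of a minor, at a site where the eigenvector is large, is the strategy of \cite[Section~4]{NTV}. There the randomness of the off-diagonal entries is exploited; here we use one diagonal entry. Interlacing followed by an average over one variable also underlies the proof of Minami's estimate in \cite{CGK}. Almost sure simplicity of $\sigma(H_\Th)$ for atomless $\mu$ is in \cite[Lemma~B.1]{AW0}. We have not found \eqref{gapest} in the literature.
\end{remark}

\section{Preparation for the eigenfunction estimate}\label{secprep}

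\subsection{Labeling an orthonormal basis}

\begin{lemma}\label{lemlabel}
Let $n=\abs\Th$. Every orthonormal basis of $\ell^2(\Th)$ can be indexed as $\set{\vphi_x}_{x\in\Th}$ so that $\abs{\vphi_x(x)}\ge\frac1n$ for all $x\in\Th$.
\end{lemma}

\begin{proof}
Let $\psi_1,\dots,\psi_n$ be the basis and $U=(\psi_j(x))_{x,j}$ the corresponding unitary matrix. Form $U'$ from $U$ by replacing with $0$ every entry of modulus less than $\frac1n$. The Hilbert--Schmidt norm of $U-U'$ is less than $1$, hence so is its operator norm, and $U'$ is invertible. At least one term in the permutation expansion of $\det U'$ is therefore nonzero. This term is a bijection $x\mapsto j(x)$ with $\abs{\psi_{j(x)}(x)}\ge\frac1n$ for all $x$. Set $\vphi_x=\psi_{j(x)}$.
\end{proof}

Finding a matching from a nonzero determinant is a classical device (see \cite{Ed}). A related invertibility argument is used in \cite[Lemma~A.1]{EK} to verify Hall's condition.

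\subsection{Eigenfunctions as residues}

\begin{lemma}\label{lemres}
Suppose $\Th$ is $\eta$-spaced, and let $(\vphi,\lambda)$ be an eigenpair for $H_\Th$. Then
\begin{equation}\label{resest}
\abs{\vphi(x)\vphi(y)}^s\le\frac{\eta^{s-2}}{\pi}\int_{\abs{z-\lambda}<\eta}\abs{G_\Th(z;x,y)}^s\,\di^2z\qtx{for all} x,y\in\Th .
\end{equation}
\end{lemma}

\begin{proof}
The eigenvalue $\lambda$ is simple, and it is the only eigenvalue in the disc $\abs{z-\lambda}<\eta$. By the spectral theorem, $f(z)=(\lambda-z)G_\Th(z;x,y)$ extends holomorphically to this disc, with $f(\lambda)=\vphi(x)\overline{\vphi(y)}$. Apply the sub-mean value inequality \eqref{submeaneq} to $f$ and use $\abs{\lambda-z}^s\le\eta^s$.
\end{proof}

Subharmonicity in the energy is a familiar tool in the fractional moment method; see, e.g., \cite{ASFH}.

\subsection{Fractional moments}

The following estimate is due to Aizenman and Molchanov \cite{AM}. The proof, by deleting one site at a time, is that of \cite[Section~3]{Sch} written as an induction; see also \cite{Hu,T}.

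\begin{lemma}\label{lemFM}
Let $0<\eps\le\frac1A$ and $z\in\C\setminus\R$. For every $\Th$ we have
\begin{equation}\label{FM}
\E\abs{G_\Th(z;x,y)}^s\le B\,(A\eps)^{s\norm{x-y}}\qtx{for all} x,y\in\Th .
\end{equation}
\end{lemma}

\begin{proof}
Since $\alpha/s=2$, for every $w\in\C$ we get from \eqref{Holder} that
\begin{equation}\label{apriori}
\int\frac{\di\mu(t)}{\abs{t-w}^{s}}=\int_0^\infty\mu\set{t;\ \abs{t-w}<r^{-1/s}}\di r\le1+2K\int_1^\infty\frac{\di r}{r^2}=B .
\end{equation}

Let $\Phi=\Th\setminus\set x$, and let $b\in\ell^2(\Phi)$ be the indicator function of the set $N=\set{u\in\Phi;\ \abs{u-x}=1}$. Put $g=(H_\Th-z)^{-1}\delta_x$, so that $g(y)=G_\Th(z;x,y)$, and let $g_\Phi$ be its restriction to $\Phi$. On $\Phi$ and at $x$, the equation $(H_\Th-z)g=\delta_x$ reads
\begin{equation}
(H_\Phi-z)g_\Phi=\eps g(x)b\qtx{and}(\omega_x-z)g(x)-\eps\scal{b,g_\Phi}=1 .
\end{equation}
Solving, with $w=z+\eps^2\scal{b,(H_\Phi-z)^{-1}b}$ (and $w=z$ if $\Phi=\emptyset$), we find
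\begin{equation}\label{schur}
g(x)=\frac1{\omega_x-w}\qtx{and} g(y)=\frac{\eps}{\omega_x-w}\sum_{u\in N}G_\Phi(z;u,y)\ \text{ for } y\in\Phi .
\end{equation}
Neither $w$ nor $G_\Phi$ depends on $\omega_x$.

For $y=x$, \eqref{FM} follows from \eqref{schur} and \eqref{apriori} by integrating first over $\omega_x$. This settles the case $\abs\Th=1$, and we proceed by induction on $\abs\Th$. For $y\ne x$ we again integrate first over $\omega_x$, and use the subadditivity of $t\mapsto t^s$, to obtain
\begin{equation}
\E\abs{g(y)}^s\le B\eps^s\sum_{u\in N}\E\abs{G_\Phi(z;u,y)}^s\le 2dB\eps^s\cdot B\,(A\eps)^{s(\norm{x-y}-1)} .
\end{equation}
The second inequality uses the induction hypothesis, $\norm{u-y}\ge\norm{x-y}-1$, and $A\eps\le1$. Since $2dB\eps^s=(A\eps)^s$, this is \eqref{FM}.
\end{proof}

\section{Deriving localization of the eigensystem}\label{secproof}

Theorem~\ref{thmmain} is obtained by specializing the following statement to a box.

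\begin{proposition}\label{propmain}
Let $0<\eps\le\frac1A$, $0<\eta\le1$, and $n=\abs\Th$. On an event of probability at least $1-Cn^3\eta^\alpha$, the set $\Th$ is $\eta$-spaced and $H_\Th$ has an eigensystem $\set{(\vphi_x,\lambda_x)}_{x\in\Th}$ with
\begin{equation}\label{propdecay}
\abs{\vphi_x(y)}\le\eta^{-6/\alpha}(A\eps)^{\norm{x-y}}\qtx{for all} x,y\in\Th .
\end{equation}
\end{proposition}

\begin{proof}
Let $D=\set{z\in\C;\ \abs z<R+2}$, and consider the random variable
\begin{equation}
X=\sum_{x,y\in\Th}(A\eps)^{-s\norm{x-y}}\,\frac1\pi\int_D\abs{G_\Th(z;x,y)}^s\,\di^2z .
\end{equation}
The real axis has area zero, so Lemma~\ref{lemFM} and Tonelli's theorem give $\E X\le B(R+2)^2n^2$. Let $\cE$ be the event that $\Th$ is $\eta$-spaced and $X\le\frac1{n\eta}$. By Lemma~\ref{lemgap} and Markov's inequality,
\begin{equation}
1-\P(\cE)\le Kn^3\eta^\alpha+B(R+2)^2n^3\eta\le Cn^3\eta^\alpha .
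\end{equation}

Fix $\bom\in\cE$, and label an eigensystem for $H_\Th$ as in Lemma~\ref{lemlabel}. Since $A\ge2d$, we have $\abs{\lambda_x}\le R+2d\eps\le R+1$, so each disc $\abs{z-\lambda_x}<\eta$ is contained in $D$. Lemma~\ref{lemres} now gives
\begin{equation}
\abs{\vphi_x(y)}^s\le n^s\abs{\vphi_x(x)\vphi_x(y)}^s\le n\,\eta^{-2}X\,(A\eps)^{s\norm{x-y}}\le\eta^{-3}(A\eps)^{s\norm{x-y}} .
\end{equation}
Raising this to the power $\frac1s=\frac2\alpha$ yields \eqref{propdecay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
By \eqref{exponents} there is $\cL\ge1$ such that
\begin{equation}\label{choiceL}
C(L+1)^{3d}\e^{-\alpha L^\beta}\le\e^{-L^\xi}\qtx{and}\tfrac6\alpha L^\beta\le\lfloor L^\tau\rfloor\qtx{for all} L\ge\cL .
\end{equation}
Given $L\ge\cL$ and $a\in\R^d$, apply Proposition~\ref{propmain} with $\Th=\La_L(a)$ and $\eta=\e^{-L^\beta}$. By \eqref{choiceL}, its conclusions hold with probability at least $1-\e^{-L^\xi}$, and for $\norm{y-x}\ge\lfloor L^\tau\rfloor$ we have $\eta^{-6/\alpha}\le\e^{\norm{y-x}}$. For such $x$ and $y$, \eqref{propdecay} gives
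\[
\abs{\vphi_x(y)}\le(\e A\eps)^{\norm{y-x}}=\e^{-M_\eps\norm{y-x}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corEK}]
Take any $L_0\ge\cL$ for which $3\e A\eps_0\le1$. If $0<\eps\le\eps_0$, then Theorem~\ref{thmmain} applies, and
\[
m_{\eps,L_0}=\log\pa{1+\tfrac{2\eps_0}\eps}\le\log\tfrac{3\eps_0}\eps\le M_\eps .
\]
Thus every $M_\eps$-localizing box is $m_{\eps,L_0}$-localizing.
\end{proof}

\section{Connection with the earlier proofs}\label{secconn}

Apart from the eigensystem multiscale analysis, the literature offers a second route to localizing boxes. It is shown in \cite[Section~6]{EK} that they can be obtained from the two box estimate of the Green's function multiscale analysis, and estimates of that type can in turn be derived from fixed energy bounds such as \eqref{FM} (see \cite{ETV,Ch}). After \eqref{FM}, this route still needs a Wegner estimate, the passage to all energies, an iteration over a cover by smaller boxes, Hall's theorem, Minami's estimate, and the Klein--Molchanov lemma. When $\mu$ has a bounded density, the first three can be traded for the theory of eigenfunction correlators \cite{A,ASFH,AW}, but the last three remain.

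Here Lemma~\ref{lemres} takes the place of the first three steps. This is possible because level spacing has to be proved in any case, and once it is known each eigenfunction can be read off from the Green's function near an isolated pole. Lemma~\ref{lemlabel} takes the place of Hall's theorem and of the verification of its hypothesis; it does not use localization at all.

Lemma~\ref{lemgap} takes the place of the last two steps. The Klein--Molchanov argument sums Minami's bound, of order $n^2\eta^{2\alpha}$, over about $\eta^{-1}$ fixed energy windows. The result is of order $n^2\eta^{2\alpha-1}$, which is better than \eqref{gapest} by a factor of $n$ if $\alpha=1$, but gives nothing if $\alpha\le\frac12$. In Lemma~\ref{lemgap} the windows are attached to the eigenvalues of the minors, so their number does not grow as $\eta\to0$.

Our proof does use the Green's function, which the method of \cite{EK} was designed to avoid with many-body systems in mind. It is a proof of their main theorem, and not of the scale induction \cite[Proposition~4.3]{EK} by which they reach it.

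\appendix

\section{Interlacing and subharmonicity}\label{appfacts}

The first statement is a consequence of the min-max principle; see \cite[Section~4.3]{HJ}.

\begin{cauchy}
Let $E_1\le\dots\le E_n$ be the eigenvalues of a Hermitian $n\times n$ matrix, and let $\nu_1\le\dots\le\nu_{n-1}$ be the eigenvalues of the matrix obtained by deleting one row and the corresponding column. Then
\begin{equation}\label{interlace}
E_j\le\nu_j\le E_{j+1}\qtx{for} j=1,\dots,n-1 .
\end{equation}
\end{cauchy}

The second expresses the subharmonicity of $\abs f^s$ for holomorphic $f$ \cite[Theorem~17.3]{Ru}, with the inequality for circles integrated over the radius.

\begin{submean}
Let $f$ be holomorphic in the disc $\abs{z-\lambda}<\eta$, and let $s>0$. Then
\begin{equation}\label{submeaneq}
\abs{f(\lambda)}^s\le\frac1{\pi\eta^2}\int_{\abs{z-\lambda}<\eta}\abs{f(z)}^s\,\di^2z .
\end{equation}
\end{submean}

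\end{document}
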